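# The Hirota–Kimura discretization of the Clebsch system and of the so(4) Euler top is Liouville integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrera and Suris proved that the Hirota–Kimura discretization of the so(3) Euler top is bi-Hamiltonian, and hence Liouville integrable. We treat the so(4) Euler top and, more generally, every flow of the Clebsch system. We solve the discretization in theta functions of two variables. We construct an invariant algebraic Poisson structure of rank four for which the integrals are in involution. For small step size, we also show that the classical Poisson pencil deforms near a general Liouville torus.

## 1. Introduction

Throughout, $(ijk)$ is a cyclic permutation of $(123)$. "General" means outside a proper algebraic subset, and "very general" means outside countably many such subsets.

Fix distinct $\omega_1,\omega_2,\omega_3\in\mathbb C$ and a nonzero polynomial $a(x)$ of degree at most one, with slope $a'$. Put $a_i=a(\omega_i)$. The general Clebsch flow is
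$$\dot m_i=(\omega_k-\omega_j)(a'm_jm_k+a_ip_jp_k),\qquad \dot p_i=a_km_kp_j-a_jm_jp_k.\tag{1}$$
With $\mathbf x_i=(m_i,p_i)$, this reads $\dot{\mathbf x}_i=f_i(\mathbf x_j,\mathbf x_k)$, where $f_i$ is bilinear. Its Kahan–Hirota–Kimura discretization is the birational map $\Phi_\epsilon:\mathbf x\mapsto\tilde{\mathbf x}$ defined by
$$\tilde{\mathbf x}_i-\mathbf x_i=\epsilon\big(f_i(\tilde{\mathbf x}_j,\mathbf x_k)+f_i(\mathbf x_j,\tilde{\mathbf x}_k)\big).\tag{2}$$

On the invariant subspace $p=0$, this is the discrete Euler top of [HK, PS1]. The so(4) top $\dot M=[M^2,\operatorname{diag}(A_1,\dots,A_4)]$, with distinct $A_i$, is also a case of (1). To see this, put $\delta_i=A_4-A_i$ and
$$M_{jk}=m_i/\sqrt{\delta_i},\quad M_{i4}=\sqrt{\delta_i}\,p_i,\quad \omega_i=-\delta_j\delta_k,\quad a(x)=-x/\sqrt{\delta_1\delta_2\delta_3}.$$

### Previous results

Petrera and Suris [PS1] found the bi-Hamiltonian structure of the discrete so(3) top by contracting an invariant volume with integrals. Hone and Petrera [HP] and Celledoni et al. [C+] obtained related results for other low-dimensional systems.

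For (2), Petrera, Pfadler and Suris [PPS1, PPS2] found four independent integrals by computer-assisted methods, and showed that orbits lie on intersections of four quadrics. Petrera and Suris [PS2] gave compact formulas for two integrals and for an invariant volume.

In dimension six, contraction of a volume with four integrals gives only brackets of rank two, for which every integral is a Casimir. To my knowledge, neither an invariant bracket of rank four, the rank in the continuous system, nor the general solution of (2) was known.

### New results

Let $\epsilon\neq0$.

**Theorem 1.** A general point of $\mathbb C^6$ lies on a $\Phi_\epsilon$-invariant surface $Y$ isomorphic to an affine part of a $(1,2)$-polarized abelian surface. On this surface $\Phi_\epsilon$ is a translation. The general solution is given by the theta quotients (12) below.

**Theorem 2.** There are a rational integral $\Lambda$ and an invariant rational bivector field $\mathcal R$ such that
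$$\mathcal P=\sqrt\Lambda\,\mathcal R$$
is a Poisson structure of rank four. It has two independent Casimirs that are rational integrals, and the four independent rational integrals of $\Phi_\epsilon$ are in involution. Thus $\Phi_\epsilon$ is Liouville integrable with two degrees of freedom. Moreover, $\mathcal P$ is compatible with the rank-two brackets above.

For real parameters, $\Lambda$ and $\mathcal R$ can be chosen real. Then $\sqrt{|\Lambda|}\,\mathcal R$ is an invariant real-analytic Poisson structure outside an algebraic hypersurface.

**Theorem 3.** Let the parameters be real, and let $\varphi^t$ be the flow of (1). There is an open dense union of Liouville tori in $\mathbb R^6$, each of which has a flow-invariant neighbourhood $\mathcal U$ with the following property. For small $\epsilon$ there are embeddings $\Xi_\epsilon:\mathcal U\to\mathbb R^6$, analytic in $(\mathbf x,\epsilon)$, such that
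$$\Xi_0=\mathrm{id},\qquad \Phi_\epsilon\circ\Xi_\epsilon=\Xi_\epsilon\circ\varphi^{2\epsilon}.$$
In particular, $\Phi_\epsilon$ is bi-Hamiltonian on $\Xi_\epsilon(\mathcal U)$ for an analytic deformation of the classical pencil of linear brackets of (1) (for this pencil, see [Bo]).

I do not know whether the square root in Theorem 2 can be avoided, and I do not claim that $\mathcal P$ tends to a linear bracket. The deformation of the linear brackets in Theorem 3 is local near a torus.

The proofs use no computer algebra and reprove the existence of four integrals. They rely on Barth's equations for abelian surfaces [Ba]; these surfaces occur in the continuous so(4) top by work of Haine [Ha]. The radicals in §3 are modelled on Kötter's classical integration of the Clebsch system. In §5 we use the standard construction of a symplectic form from a differential with holomorphic derivatives [KP], and the view of Bäcklund transformations as translations by abelian integrals [KV].

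Since $\Phi_\epsilon(\mathbf x)=\epsilon^{-1}\Phi_1(\epsilon\mathbf x)$, we take $\epsilon=1$ and write $\Phi=\Phi_1$ until §6.

## 2. Theta functions

### 2.1. Linear algebra

For $u,v\in\mathbb C^2$, let $\beta(u,v)\in\mathbb C^4$ have the components
$$\beta_0=u_1v_0-u_0v_1,\quad \beta_1=u_0v_0+u_1v_1,\quad \beta_2=\mathrm i(u_0v_0-u_1v_1),\quad \beta_3=\mathrm i(u_0v_1+u_1v_0).$$
The following facts are checked directly.

* Define matrices $\sigma_n$ by $\beta_n(u,v)=\beta_0(u,\sigma_nv)$. Then $\beta_m(\sigma_nu,\sigma_nv)=\pm\beta_m(u,v)$, and the signs form the character table of the Klein four-group.
* The map $u\mapsto(\beta_n(u,u))_{n=1}^3$ identifies $\mathbb C^2/\pm1$ with the null cone in $\mathbb C^3$. For $n=1,2,3$,
$$\beta_0(u,v)^2+\beta_n(u,v)^2=\beta_n(u,u)\beta_n(v,v).\tag{3}$$
* The two families of isotropic planes for the sum of squares on $\mathbb C^4$ are $\Pi(v)=\beta(\mathbb C^2,v)$ and $\Pi'(v)=\beta(v,\mathbb C^2)$. For both, the Plücker coordinates $(\Delta_{0n})_{n=1}^3$ are proportional to $(\beta_n(v,v))_{n=1}^3$. The ratio $\Delta_{01}/\Delta_{23}$ is $1$ for $\Pi$ and $-1$ for $\Pi'$.

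For $X=(X_0,\dots,X_3)\in(\mathbb C^2)^4$, define $4\times3$ matrices
$$q_{\alpha n}(X)=\beta_n(X_\alpha,X_\alpha),\qquad Z_{\alpha n}=q_{\alpha n}^2\qquad(0\le\alpha\le3,\ 1\le n\le3).$$
We regard $Z$ up to a scalar factor. For $g\in(\mathbb P^1)^3$, set
$$A_g=\{X\in\mathbb P^7:\ \text{column $n$ of $q(X)$ lies in }\Pi(g_n),\ n=1,2,3\}.$$
This set is defined by six independent quadrics. On it, all row and column sums of $Z$ vanish.

### 2.2. An addition formula

Let $\tau$ lie in the Siegel half-space of degree two. Put $\mathbb L=2\mathbb Z\oplus4\mathbb Z$ and $A=\mathbb C^2/(\mathbb Z^2+\tau\mathbb L)$. Define
$$\theta_J(z)=\sum_{N\in J+\mathbb L}e^{\pi\mathrm iN^T\tau N+2\pi\mathrm iN^Tz},\qquad \vartheta_k=(\theta_{(0,k)},\theta_{(1,k)}),$$
$$\Theta_0=\vartheta_1-\vartheta_3,\quad \Theta_1=\vartheta_0+\vartheta_2,\quad \Theta_2=e^{\pi\mathrm i/4}(\vartheta_0-\vartheta_2),\quad \Theta_3=e^{\pi\mathrm i/4}(\vartheta_1+\vartheta_3).$$
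The eight components of $\Theta$ form a basis of sections of the square of a $(1,2)$-polarization. The vector $\Theta_0$ is odd, and the other three are even.

**Lemma 4.** (a) $\Theta(A)\subset A_g$ for some $g=g(\tau)$.

(b) Put $X=\Theta(z-d)$, $\tilde X=\Theta(z+d)$ and $X^*=\Theta(d)$. For $0\le n\le3$,
$$\beta_n(X_j^*,X_k^*)\big[\beta_n(\tilde X_0,X_i)-\beta_n(X_0,\tilde X_i)\big]=\beta_n(X_0^*,X_i^*)\big[\beta_n(\tilde X_j,X_k)+\beta_n(X_j,\tilde X_k)\big].$$

*Proof.* Define $\hat\theta_J$ like $\theta_J$, with $\tau/2$ and $2\mathbb L$ in place of $\tau$ and $\mathbb L$. Passing to the sum and difference of the summation indices gives
$$\theta_J(z+d)\theta_{J'}(z-d)=\sum_{N\in\mathbb L/2\mathbb L}\hat\theta_{J+J'+N}(z)\,\hat\theta_{J-J'+N}(d).$$
Up to a constant, each $\beta_n$ is $\sum_{h\bmod2}(-1)^{bh}u_hv_{h+c}$ with $b,c\in\{0,1\}$. Up to that constant, it follows that
$$\beta_n(\vartheta_k(z+d),\vartheta_l(z-d))=F_{k+l}H_{k-l}+F_{k+l+4}H_{k-l+4}.$$
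Here indices are taken modulo 8, and
$$F_k=(\hat\theta_{(c,k)}+(-1)^b\hat\theta_{(c+2,k)})(z),\qquad H_k=(\hat\theta_{(-c,k)}+(-1)^b\hat\theta_{(2-c,k)})(d).$$

Write $F_k^\pm=F_k\pm F_{k+4}$, and likewise for $H$. Let $B_{\alpha\alpha'}=\beta_n(\tilde X_\alpha,X_{\alpha'})$, with the factors $e^{\pi\mathrm i/4}$ omitted. Then
$$\begin{aligned}
B_{11},B_{22}&=F_0^+H_0^+\pm F_2^+H_2^+,& B_{33},B_{00}&=F_2^+H_0^+\pm F_0^+H_2^+,\\
B_{12},B_{21}&=F_0^-H_0^-\pm F_2^-H_2^-,& B_{03},B_{30}&=F_2^-H_0^-\pm F_0^-H_2^-,\\
B_{31},B_{02}&=F_1^+H_1^+\pm F_3^+H_3^+,& B_{13},B_{20}&=F_1^+H_3^+\pm F_3^+H_1^+,\\
B_{32},B_{01}&=F_1^-H_1^-\pm F_3^-H_3^-,& B_{10},B_{23}&=-F_1^-H_3^-\pm F_3^-H_1^-.
\end{aligned}$$
At $d=0$, the first line says that column $n$ of $q$ is $\beta\big((F_0^+,F_2^+),(H_0^+,H_2^+)\big)$. This proves (a).

By the other lines, for either sign $\varsigma$, the expressions $B_{jk}+\varsigma B_{kj}$ and $B_{0i}-\varsigma B_{i0}$ are multiples of the same function of $z$. Thus the two square brackets in (b) are proportional as functions of $z$. Evaluating at $z=0$ gives (b). ∎

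We use the following result.

**Barth's theorem [Ba].** *For general $\tau$, the map $\Theta:A\to\mathbb P^7$ is an embedding. The quadrics containing its image form a six-dimensional space and cut out the image.*

Hence $\Theta(A)=A_{g(\tau)}$. The parameter $g$ is algebraic in the theta constants and determines $A$, so it fills a dense subset of $(\mathbb P^1)^3$. We fix a dense Zariski open set $\mathcal G\subset(\mathbb P^1)^3$ over which the $A_g$ form a smooth family of such surfaces, and over which all Plücker coordinates of the $\Pi(g_n)$ are nonzero. This family dominates the moduli space, so a very general $A_g$ is simple. We identify $A$ with $A_g$.

The theta series give the following symmetries, up to a common factor.

* **(S1)** Translations by $(\frac12,0)$ and $\tau(1,0)$ act on all $X_\alpha$ by $\sigma_3$ and $\sigma_2$.
* **(S2)** Translations by $(0,\frac12)$ and $\tau(0,2)$, together with $z\mapsto-z$, generate all sign changes $X_\alpha\mapsto\pm X_\alpha$.
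* **(S3)** Translations by $(0,\frac14)$ and $\tau(0,1)$ permute the $X_\alpha$ by $(03)(12)$ and $(02)(13)$, up to primitive eighth roots of unity. They therefore permute the rows of $Z$.

The translations in (S1) and (S2) generate $A[2]$ and fix $Z$. Let $K\subset A$ be the finite group generated by all the listed translations.

## 3. Four points on a cubic

Put $r(x)=\prod(x-\omega_i)$. Choose nonzero constants $\kappa_i$ with $\kappa_i=-(\omega_k-\omega_j)\kappa_j\kappa_k$. If $w_i^2=x-\omega_i$, substitution in (1) shows that the point
$$p_i=\kappa_iw_i/a(x),\qquad m_i=\kappa_iw_jw_k/a(x)\tag{4}$$
satisfies $f_i(\mathbf x_j,\mathbf x_k)=-\mathbf x_i$. We will pass an abelian surface through four such points.

Let $P$ be a general quadratic polynomial, with leading coefficient $\gamma$. Let $x_0,\dots,x_3$ be the roots of $\Psi=P^2-r$. The points $(x_n,P(x_n))$ form a general quadruple with sum zero on the cubic $y^2=r(x)$. Choose square roots so that
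$$w_{in}^2=x_n-\omega_i,\qquad w_{1n}w_{2n}w_{3n}=P(x_n),\qquad \psi_n^2=1/\Psi'(x_n).$$
For a function $h(x,w)$, let $[h]\in\mathbb C^4$ be the vector whose $n$th entry is $\psi_n$ times the value of $h$ at the $n$th point. Since $\sum h(x_n)/\Psi'(x_n)=0$ for polynomials of degree at most two, the planes
$$V_0=\operatorname{span}([x],[1]),\qquad V_i=\operatorname{span}([w_i],[w_jw_k])$$
are isotropic.

### 3.1. Plücker coordinates

Let $(n,n',n'')$ be a cyclic permutation of $(1,2,3)$. Put
$$M=(x-x_0)(x-x_n),\quad M^*=(x-x_{n'})(x-x_{n''}),\quad L=P-\gamma M,\quad L^*=P-\gamma M^*.$$
From $\Psi=\gamma^2MM^*$ we get $r-L^2=\gamma M(L+L^*)$. Hence, for some $e_n$,
$$\gamma(L+L^*)=x-e_n,\qquad r-L^2=M\,(x-e_n).$$
Thus $e_n$ is the abscissa of the sum of points $0$ and $n$ on the cubic. In particular, $e_1,e_2,e_3$ are algebraically independent. Put $y_n=L(e_n)=-L^*(e_n)$, so that $y_n^2=r(e_n)$.

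The $(0,n)$ minor of $V_0$ is $D_n=\psi_0\psi_n(x_0-x_n)$. That of $V_i$ is $D_n\varrho_{in}$, where $\varrho_{in}=L(\omega_i)/(w_{i0}w_{in})$. We have
$$\varrho_{in}^2=e_n-\omega_i,\qquad \varrho_{1n}\varrho_{2n}\varrho_{3n}=y_n.\tag{5}$$
The second identity holds because $L$ has the same resultant with $r$ as with $r-L^2$.

For the complementary minors, $y_n$ is replaced by $-y_n$. So the product of $\Delta_{01}/\Delta_{23}$ over the four planes is $-1$. Changing the signs of $w_{i0}$ and $w_{j0}$ switches the families of $V_i$ and $V_j$. Changing the sign of $\psi_0$ switches all four. We can therefore arrange that
$$V_i=\Pi(\pi_i),\qquad V_0=\Pi'(t),\qquad \beta_n(\pi_i,\pi_i)=D_n\varrho_{in}.$$
Define $\pi_0$ by $[a]=\beta(t,\pi_0)$. The null cone equations give $\sum D_n^2=\sum D_n^2e_n=0$, so $D_n^2\propto e_{n'}-e_{n''}$.

### 3.2. The key relation

Write $E(e)=\prod_{n=1}^3(e-e_n)$.

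**Lemma 5.** There are polynomials $G,\ell,N$ of degrees at most $2,1,1$, with $N\ne0$ independent of $P$, such that
$$G^2+NE=r\ell,\qquad \beta_n(\pi_0,\pi_0)\propto D_nG(e_n)/y_n\quad(n=1,2,3).\tag{6}$$
For general $P$, we have $\ell=l\,(e-\rho_0)$ with $l\ne0$, and $\rho_0$ differs from all $\omega_i$ and $e_n$. Also, $E$ determines $P$ up to finitely many choices.

*Proof.* Give the space of quadratic polynomials the symmetric form with $\langle Q,Q\rangle=\operatorname{disc}Q$. It has the orthonormal basis
$$\phi_i=\frac{(x-\omega_i)^2-r'(\omega_i)}{2\sqrt{r'(\omega_i)}}.$$
Let $P_i$ and $\nu_i$ be the coordinates of $P$ and $a^2$. Then $\nu\ne0$ and $\sum\nu_i^2=0$.

Fix $n$ and put $W=\frac{\gamma^2}2\big(M'M^*-M(M^*)'\big)$. We claim that
$$\frac{[a]_0^2+[a]_n^2}{D_n^2}=\frac{a(x_0)^2\Psi'(x_n)+a(x_n)^2\Psi'(x_0)}{(x_0-x_n)^2}=-\langle W,a^2\rangle.\tag{7}$$
It suffices to check this for $a=x-x_*$. In that case the last two expressions both equal $2W(x_*)$, by the partial fraction expansion of $(M^*/M)'$.

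Now put
$$\xi=x-e_n,\qquad S=\tfrac12(L-L^*),\qquad Q=P-\frac{\xi}{2\gamma}.$$
Then $S$ has degree at most one, $S(e_n)=y_n$, and
$$W=Q'S-QS',\qquad W'=2\gamma S,\qquad r=S^2+\frac{\xi Q}\gamma+\frac{\xi^2}{4\gamma^2}.$$
The operator $\mathcal D=r\partial_x^2-\frac12r'\partial_x+\xi$ satisfies
$$\mathcal D\phi_i=(\omega_i-e_n)\phi_i,\qquad \mathcal DW=(\xi S'-S)\Big(Q+\frac\xi{2\gamma}\Big)=-y_nP.$$
Hence $W$ has coordinates $W_i=y_nP_i/(e_n-\omega_i)$. Since $\langle Q,W\rangle=0$, we also have $\langle P,W\rangle=W'(e_n)/(2\gamma)=y_n$. Therefore $\sum P_i^2/(e_n-\omega_i)=1$ for each $n$, which gives
$$E(e)=r(e)\Big(1-\sum_i\frac{P_i^2}{e-\omega_i}\Big).$$
In particular, $E$ determines the $P_i^2$.

Define
$$G=r\sum_i\frac{\nu_iP_i}{e-\omega_i},\qquad N=r\sum_i\frac{\nu_i^2}{e-\omega_i},\qquad \ell=N-\sum_i(e-\omega_i)(\nu_jP_k-\nu_kP_j)^2.$$
The first equation in (6) is Lagrange's identity for the weights $1/(e-\omega_i)$. The second follows from (3), (7) and $y_n\langle W,a^2\rangle=G(e_n)$.

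It remains to check the genericity statements.

* The leading coefficient of $\ell$ is $N'+(\sum\nu_iP_i)^2$, which is not identically zero.
* If $\nu_i\ne0$, then $\ell(\omega_i)\ne0$ at $P=0$. If $\nu_i=0$, then $\ell(\omega_i)$ is a nonzero multiple of $P_i^2$.
* If $\ell(e_n)$ vanished identically for one $n$, it would do so for all $n$, because the ordered quadruples form an irreducible family. Then (6) would give $\pi_0=0$, which is impossible. ∎

Put $\rho_i=\omega_i$ and $R(e)=\prod_{\alpha=0}^3(e-\rho_\alpha)$. Let $\mathcal E$ be the elliptic curve $\eta^2=R(e)$, with origin $(\rho_0,0)$. It contains the points $\hat e_n=(e_n,G(e_n)/\sqrt l)$.

Let $\zeta\in\mathbb P^1$ be the root of $N$, with $\zeta=\infty$ if $N$ is constant. By (6), the function $\sqrt l\,\eta-G$ has divisor $\hat e_1+\hat e_2+\hat e_3+\hat\zeta-2\infty_+-2\infty_-$, for a point $\hat\zeta$ over $\zeta$. Hence
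$$\hat e_1+\hat e_2+\hat e_3=-\hat\zeta.\tag{8}$$
The essential point is that **$\zeta$ does not depend on $P$**. Since the $e_n$ are independent, (8) also shows that $\rho_0$ is nonconstant.

Put $\varrho_{0n}=G(e_n)/(\sqrt l\,y_n)$. After rescaling $t$ and $\pi_0$ reciprocally, we have for all $\alpha$
$$\beta_n(\pi_\alpha,\pi_\alpha)=D_n\varrho_{\alpha n},\qquad \varrho_{\alpha n}^2=e_n-\rho_\alpha,\qquad \prod_\alpha\varrho_{\alpha n}=\eta(\hat e_n).\tag{9}$$

## 4. Proof of Theorem 1

### 4.1. The surfaces

Introduce a fourth parameter $s$, and set
$$c_\alpha^4=\frac{s-\rho_\alpha}{R'(\rho_\alpha)},\qquad X^*_\alpha=c_\alpha\pi_\alpha.$$
Then
$$Z_{\alpha n}(X^*)=(e_{n'}-e_{n''})\frac{(e_n-\rho_\alpha)(s-\rho_\alpha)}{R'(\rho_\alpha)}.\tag{10}$$

Up to a scalar, this matrix is unchanged by a Möbius transformation of the eight points $\rho_\alpha,e_n,s$. Conversely, it determines these points. Indeed, row $\alpha$ gives the cross-ratio of $\rho_\alpha,e_1,e_2,e_3$. The conditions $\rho_i=\omega_i$ then fix the coordinate, and the relative scales of the rows give $s$.

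The columns of (10) sum to zero, so $X^*\in A_g$ for a unique $g$. Let $B$ be an irreducible component of the variety of all the choices made above. It is generically finite over the four-dimensional space of pairs $(P,s)$.

For fixed general $P$, the variety $B$ contains points with $s=\rho_0$, that is, $c_0=0$. At such a point $\beta(g_n,g_n)$ is proportional to the vector with entries $0$ and $\sqrt{(e_n-\omega_i)/r'(\omega_i)}$. So $g_n$ is a nonconstant algebraic function of $e_n$ alone. Thus the map to $(\mathbb P^1)^3$ is dominant already on $\{c_0=0\}$. In particular, $g\in\mathcal G$ at general points both of $B$ and of this hypersurface.

For general $b\in B$, write $A=A_g$ and $X^*=\Theta(d)$. Define $t_0,t_i,t_i'\in\mathbb C^2$ by
$$\beta(t_0,X_0^*)=[a],\qquad \beta(t_i,X_i^*)=\kappa_i[w_i],\qquad \beta(t_i',X_i^*)=\kappa_i[w_jw_k].\tag{11}$$
Define $\mathbf x(z)$ by
$$p_i(z)=\frac{\beta_0(t_i,\Theta_i(z))}{\beta_0(t_0,\Theta_0(z))},\qquad m_i(z)=\frac{\beta_0(t_i',\Theta_i(z))}{\beta_0(t_0,\Theta_0(z))}.\tag{12}$$
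Let $D\subset A$ be the zero divisor of the denominator.

An isotropic plane cannot contain $(1,0,0,0)$. The equations of $A$ therefore express $X_0\otimes X_0$ as a quadratic function of $X_1,X_2,X_3$. Contracting with $t_0$ shows that $X/\beta_0(t_0,X_0)$ is a polynomial in $\mathbf x$. Hence $\mathbf x$ has polar divisor $D$ and embeds $A\setminus D$ as a closed surface $Y_b\subset\mathbb C^6$.

**Lemma 6.** The points $\mathbf x(z-d)$ and $\tilde{\mathbf x}=\mathbf x(z+d)$ satisfy (2).

*Proof.* Every $\beta_n(X_j^*,X_k^*)$ is nonzero, since otherwise rows $j$ and $k$ of (10) would be proportional. Hence the four tensors $\sigma_nX_j^*\otimes\sigma_nX_k^*$ form a basis of $\mathbb C^2\otimes\mathbb C^2$.

Let $\mathcal T_i$ be the linear map sending them to $\sigma_nX_0^*\otimes\sigma_nX_i^*$. It multiplies the coordinate $\beta_m$ by $\beta_m(X_0^*,X_i^*)/\beta_m(X_j^*,X_k^*)$. Lemma 4(b) therefore reads
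$$\tilde X_0\otimes X_i-X_0\otimes\tilde X_i=\mathcal T_i(\tilde X_j\otimes X_k+X_j\otimes\tilde X_k).$$
Apply $\beta_0(t_0,\cdot)$ to the first factor and divide by the two denominators. In the coordinates (12) this gives
$$\mathbf x_i-\tilde{\mathbf x}_i=T_i(\tilde{\mathbf x}_j,\mathbf x_k)+T_i(\mathbf x_j,\tilde{\mathbf x}_k).$$
Here $T_i$ is the unique bilinear map with $T_i(\mathbf x_j,\mathbf x_k)=\mathbf x_i$ at the images of the four points $\sigma_nX^*$. By (11), these images are the points (4) with $x=x_n$. Hence $T_i=-f_i$. ∎

For general $b$, the determinant of the linear system (2) for $\tilde{\mathbf x}$ does not vanish identically on $Y_b$. To see this, let $c_0\to0$ and note that $t_0=t/c_0$. Choose $n$ with $\beta_n(t,\pi_1)\ne0$. By (S1) and (S3), $A$ contains a point with bounded coordinates and $X_0=\sigma_nX_1^*$. Its image under (12) tends to the origin, where the determinant is 1.

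Thus $\Phi$ acts on $Y_b$ as translation by $2d$.

By (10), $X^*$ moves in a four-dimensional family, whereas torsion points of a given order on the $A_g$ form a three-dimensional family. So for very general $b$, the surface $A$ is simple and $d$ is not torsion. A very general orbit in $Y_b$ is then Zariski dense in $Y_b$.

### 4.2. The surfaces fill the phase space

**Lemma 7.** The surface $Y_b$ determines the function $Z$ on $A$ and the matrix $Z(X^*)$, up to a permutation of the columns.

*Proof.* A birational map of abelian surfaces is an isomorphism. So $Y_b$ determines $A$, the divisor $D$, the group of translations by $A[2]$, and the involution $z\mapsto-z$, which is $\mathbf x\mapsto-\mathbf x$.

It also determines the planes $U_\alpha\subset H^0(\mathcal O(D))$ spanned by the components of $\Theta_\alpha$. Indeed, $U_i$ is spanned by $m_i$ and $p_i$, and $U_0$ consists of the even functions.

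By (S1) and (S2), the $q_{\alpha n}$ span the three eigenlines of $A[2]$ in $\operatorname{Sym}^2U_\alpha$. Two of them lie in the same column exactly when their ratio is $A[2]$-invariant. Thus each $Z_{\alpha n}$ is determined up to a constant. The entries of each row, and of each column, satisfy exactly one linear relation. Requiring zero row and column sums therefore fixes these constants up to a common factor.

Finally, $d+A[2]$ is the fixed set in $A$ of $\mathbf x\mapsto\Phi(-\mathbf x)$, and $Z$ is constant on this set. ∎

A very general point $\mathbf x(z)$ determines $Y_b$ as its orbit closure. By Lemma 7 and (10), it determines $s$, $\rho_0$ and $E$. By Lemma 5, it therefore determines $b$ up to finitely many choices. So $(b,z)\mapsto\mathbf x(z)$ is a generically finite map between six-dimensional varieties, and it is dominant. The general solution is $\mathbf x(z+2nd)$, $n\in\mathbb Z$. This proves Theorem 1. ∎

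The functions $s$, $\rho_0$ and the coefficients of $E$ are single-valued algebraic functions of $\mathbf x$. They are therefore rational integrals. The function $s$ and the three coefficients of $E$ are independent.

## 5. Proof of Theorem 2

The Casimirs will be $\rho_0$ and $s$. We first express $d$ as an abelian integral on a double cover of $\mathcal E$.

### 5.1. A curve through $d$

A general point of the quadric $\sum q_\alpha^2=0$ has a representative, unique up to sign, with
$$q_\alpha^2=\frac{(s-\rho_\alpha)(e-\rho_\alpha)}{R'(\rho_\alpha)}$$
for an unordered pair $\{s,e\}$. In these coordinates,
$$\sum dq_\alpha^2=\frac{e-s}4\Big(\frac{ds^2}{R(s)}-\frac{de^2}{R(e)}\Big).$$

Let $\Delta^2=\prod R'(\rho_\alpha)$. The equation $R(e)\,ds=\Delta\,q_0q_1q_2q_3\,de$ is equivalent to the one obtained by exchanging $s$ and $e$. It therefore defines a rational field of null directions on the quadric, which must be one of the two rulings. Choose the sign of $\Delta$ so that this ruling is $\Pi$. We obtain:

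$(\ast)$ *Let $\hat s,\hat e\in\mathcal E$ lie over $s,e$, and let $q(\hat s,\hat e)$ be a branch with $\Delta\prod q_\alpha=\eta(\hat s)\eta(\hat e)$. The plane $\Pi$ containing $q(\hat s,\hat e)$ is unchanged when $\hat s$ and $\hat e$ are translated simultaneously.*

Now take
$$\hat s=\Big(s,\ \Delta\prod_\alpha c_\alpha^2\Big),\qquad u_n=\hat e_n-\hat s.$$
By (9), column $n$ of $q(X^*)$ is $D_n\,q(\hat s,\hat e_n)$, with a branch as in $(\ast)$.

Let $v\in\mathcal E$ vary, starting from $\hat s$. Replace $(\hat s,\hat e_n)$ by $(v,v+u_n)$, and continue $D_n\propto\sqrt{e_{n'}-e_{n''}}$ accordingly. The rows of the matrix $q$ remain null, and by $(\ast)$ its columns remain in the planes $\Pi(g_n)$. This defines a multivalued algebraic map
$$v\mapsto X(v)\in A,\qquad X(\hat s)=X^*.$$
Its matrix $Z$ is given by (10), with $s$ and the $e_n$ moving.

**Lemma 8.** For general $b$, the class $\pm X(v)\bmod K$ depends only on $\lambda=2v$. It lifts to an odd morphism $\jmath:C\to A/K$, where $C\to\mathcal E$ is a double cover branched exactly at
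$$\lambda=0,\qquad \lambda=\lambda_n:=-u_{n'}-u_{n''}\quad(n=1,2,3).$$
Pullback by $\jmath$ identifies the holomorphic 1-forms on $A$ with the odd holomorphic 1-forms on $C$.

*Proof.* First, a germ in $A$ with the same matrix $Z$ as $X(v)$ equals $\pm X(v)$ modulo $A[2]$. Indeed, after rescaling, the entries of the two matrices $q$ differ by constant signs. As $v$ varies, column $n$ spans $\Pi(g_n)$, so its diagonal sign matrix preserves that plane. All Plücker coordinates of the plane are nonzero, so this sign matrix is scalar. The three remaining signs can be removed by (S1) and multiplication of $X$ by $\mathrm i$. The vectors $X_\alpha$ then agree up to signs, and (S2) applies.

Translation of $v$ by a point of $\mathcal E[2]$ induces a Möbius transformation of the $e$-line that permutes the $\rho_\alpha$ by the Klein group. It therefore permutes the rows of (10). Together with (S3), this proves the first assertion. Define $C$ as the normalized pullback of the double cover $A/K\to(A/K)/\pm1$.

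The functions $e_n(v)-\rho_\alpha$ have only double zeros. So $X(v)$ has single-valued local branches unless $s(v)=\rho_\alpha$ for some $\alpha$, or $e_{n'}(v)=e_{n''}(v)$ for some $n$. Infinite values of $s$ or $e_n$ are covered by the Möbius invariance of (10). The exceptional cases are precisely $2v=0$ and $2v=\lambda_n$. Hence $C$ has at most these four branch points.

For very general $b$, the surface $A$ is simple, so the nonconstant map $\jmath$ generates $A/K$. Thus $C$ is connected and $\jmath^*$ is injective on holomorphic 1-forms. The dimension of the space of odd holomorphic forms is half the number of branch points. So all four branch points occur, and $\jmath^*$ is an isomorphism. These conclusions then hold for general $b$. ∎

The ramification point over $0$ maps to a torsion point, and a point over $\mu=2\hat s$ maps to $d$. Therefore
$$d\equiv\int_0^\mu\jmath^*dz\pmod{\text{torsion}}.\tag{13}$$

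### 5.2. The symplectic form

Fix $\rho_0$ and $s$, and let $\Sigma$ be a small piece of the resulting surface in $B$. Along $\Sigma$, the curve $\mathcal E$ and the point $\mu$ are constant. By (8), so is
$$\lambda_1+\lambda_2+\lambda_3=2\hat\zeta+6\hat s.\tag{14}$$
Subject to (14), the $\lambda_n$ vary freely and give local coordinates on $\Sigma$.

For each of the four solutions of $2\lambda_\infty=\lambda_1+\lambda_2+\lambda_3$, there is an elliptic function $F$ with divisor
$$(\lambda_1)+(\lambda_2)+(\lambda_3)-(0)-2(\lambda_\infty).$$
Their square roots give the four double covers with our branch points. Choose the one that gives $C$. By (14), $\lambda_\infty$ is constant on $\Sigma$.

Use $\lambda$ also as a flat coordinate on $\mathcal E$, and normalize
$$F=\wp(\lambda-\lambda_\infty)+h_1\chi(\lambda)+h_2.$$
Here $\chi$ is a fixed elliptic function with simple poles at $0$ and $\lambda_\infty$. The coefficients $h_1,h_2$ are coordinates on $\Sigma$.

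The differential $\varpi=\sqrt F\,d\lambda$ has residues $\pm1$ over $\lambda_\infty$. Its derivatives
$$\partial_{h_1}\varpi=\frac{\chi\,d\lambda}{2\sqrt F},\qquad \partial_{h_2}\varpi=\frac{d\lambda}{2\sqrt F}$$
form a basis of the odd holomorphic forms on $C$. By Lemma 8, there are unique linear coordinates $z_1,z_2$ on the universal cover of $A$ with $\jmath^*dz_k=\partial_{h_k}\varpi$. Set
$$\Omega=dz_1\wedge dh_1+dz_2\wedge dh_2.$$

*The form is well defined.* The map $\jmath_*$ is surjective on rational first homology. So every lattice vector of $A$ is the $h$-gradient of a rational combination of periods of $\varpi$. Translation by a gradient preserves $\Omega$. Thus $\Omega$ descends to a symplectic form on the family of surfaces $A$ over $\Sigma$, and it is invariant under torsion translations. The surfaces $A$ are Lagrangian.

*The form is invariant.* The endpoints in (13) are constant on $\Sigma$. Up to a torsion translation, $\Phi$ is therefore
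$$h_k\mapsto h_k,\qquad z_k\mapsto z_k+\frac{\partial}{\partial h_k}\Big(2\int_0^\mu\varpi\Big).$$
This map preserves $\Omega$.

*The form is algebraic.* Consider the dominant map $C\times C\to A/K$ given by adding the images of two points, with coordinates $\lambda'$ and $\lambda''$. Modulo torsion, the $z_k$ are the $h$-derivatives of $\int_0^{\lambda'}\varpi+\int_0^{\lambda''}\varpi$. Hence $\Omega$ pulls back to
$$d\lambda'\wedge d\sqrt{F(\lambda')}+d\lambda''\wedge d\sqrt{F(\lambda'')}.$$
This expression is algebraic, including in its dependence on $\rho_0$ and $s$.

Inverting $\Omega$ on each leaf gives an invariant algebraic Poisson structure $\mathcal P$ of rank four, with Casimirs $\rho_0$ and $s$. Rational integrals are constant on the surfaces $Y_b$, so they are in involution.

By density of orbits, an invariant rational bivector tangent to the $Y_b$ has the form $I\,\partial_{z_1}\wedge\partial_{z_2}$, with $I$ a function of $b$. Adding it to $\mathcal P$ changes $\Omega$ by $\pm I\,dh_1\wedge dh_2$, which is closed on each leaf. This proves compatibility with the rank-two brackets.

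### 5.3. Descent to the phase space

We show that $\pm\mathcal P$ does not depend on the choices made.

By Lemma 7, $Y_b$ determines $Z$ and the points $\rho_\alpha,e_n,s$, up to the order of the $e_n$. As the point of $A$ varies, column $n$ of $Z$ traces a smooth conic. By $(\ast)$, its tangent direction at $Z(X^*)$ is $ds/\eta(\hat s)=de/\eta(\hat e_n)$. So $Y_b$ determines $\hat s$ and the $\hat e_n$ up to simultaneous negation, which is an automorphism of $\mathcal E$.

It therefore determines $Z(X(v))$. By the proof of Lemma 8, it determines $C$ and $\pm\jmath$, and hence $\pm\varpi$. The form $\Omega$ does not depend on the coordinates $h_k$, or on which half-period is taken as origin. Thus $\mathcal P$ is determined up to one sign on each surface $Y_b$. For real parameters, this description commutes with complex conjugation.

Choose a nonzero component $\mathcal P^{\mathsf{ab}}$, a general real affine subspace $H$ of codimension two, and a real polynomial $h$ such that
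$$\mathcal S(b)=\sum_{\mathbf x\in Y_b\cap H}h(\mathbf x)\,\mathcal P^{\mathsf{ab}}(\mathbf x)$$
is not identically zero. Such an $h$ exists because polynomials separate points.

The function $\mathcal S$ is constant on orbits and changes sign with $\mathcal P$. So $\Lambda=\mathcal S^2$ and $\mathcal R=\mathcal P/\mathcal S$ are invariant, algebraic and single-valued. They are therefore rational, and they are real for real parameters. Locally, $\sqrt{|\Lambda|}\,\mathcal R$ is a constant multiple of $\mathcal P$. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

**Step 1: the continuous limit.** Near a general point of $\{c_0=0\}\subset B$, use $(P,c_0)$ as coordinates. The surface $A$ and the point $d$ depend holomorphically on them.

At $c_0=0$ we have $\Theta_0(d)=0$, so $d$ is a half-period. Since $X_0^*=c_0\pi_0$ vanishes to exactly first order,
$$2d=2c_0\,U(P,c_0)\quad\text{in }A,$$
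where $U$ is a holomorphic vector with $U(P,0)\ne0$.

Put $c_0=\epsilon c$ and $\mathbf x^\epsilon(P,c,z)=\mathbf x(z)/\epsilon$. Because $t_0=t/c_0$, this map is holomorphic at $\epsilon=0$, and it still embeds $A\setminus D$. By Lemma 6, it turns $\Phi_\epsilon$ into translation by $2\epsilon cU$. Letting $\epsilon\to0$ in (2) shows that $\mathbf x^0$ turns (1) into the linear flow with velocity $cU$.

For very general $P$, the surface $A$ is simple. Then every trajectory in $Y^0=\mathbf x^0(A\setminus D)$ is Zariski dense in $Y^0$. The isomorphism class of $A$ determines $P$ up to countably many choices, by §4.1. The surface $Y^0$ then determines $c$ up to finitely many choices, since an abelian surface is not birational to a cone. As in §4.2, $\mathbf x^0$ is therefore dominant.

The critical locus of $\mathbf x^0$ is a proper algebraic subset invariant under the flow. By density of trajectories, it misses a general fibre $A\setminus D$ entirely.

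**Step 2: angle coordinates.** The real level sets of (1) are compact, because $|p|^2$ and $|m|^2+\sum\omega_ip_i^2$ are integrals. A general real point lies on a Liouville torus $T$ contained in a general $Y^0$.

By Step 1, for small $\epsilon$ the map $\mathbf x^\epsilon$ identifies a fixed complex neighbourhood of $T$ with an open part of the family of abelian surfaces. On this neighbourhood we obtain four independent integrals and two independent commuting translation fields, all holomorphic in $\epsilon$.

For real $\epsilon$, complex conjugation preserves this foliation and its translation fields, because very general leaves are orbit closures. Taking real and imaginary parts, we may choose the integrals and the fields to be real.

The usual period-lattice construction now gives coordinates $(I,\theta)\in\mathbb R^4\times\mathbb T^2$ near $T$, analytic also in $\epsilon$, in which
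$$\Phi_\epsilon(I,\theta)=\big(I,\ \theta+2\epsilon\,\mathbf w(I,\epsilon)\big).$$
Here $\mathbf w(I,0)$ is the frequency vector of (1).

**Step 3: nondegeneracy.** We claim that $\mathbf w(\cdot,0)$ has rank two on an open dense set. It is nonzero, and dilations of the phase space rescale it. So it suffices to show that its direction is not locally constant.

Suppose that it is. Then $U(P,0)$ is parallel to a fixed nonzero class in $H_1(A,\mathbb R)\cong\mathbb C^2$. This holomorphic identity extends to complex $P$ and persists under analytic continuation.

The family over $\{c_0=0\}$ dominates the moduli space. Its monodromy therefore has finite index in the symplectic group of the polarized lattice, and it acts irreducibly on $H_1(A,\mathbb R)$. Since $U$ is a single-valued translation field on this family, all of $H_1(A,\mathbb R)$ would lie in the complex line $\mathbb CU$. This is impossible.

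**Step 4: the conjugacy.** Near a torus where the rank is two, the implicit function theorem gives analytic local diffeomorphisms $J_\epsilon$ with
$$J_0=\mathrm{id},\qquad \mathbf w(J_\epsilon(I),\epsilon)=\mathbf w(I,0).$$
Let $\Xi_\epsilon$ send the point with coordinates $(I,\theta)$ at parameter $0$ to the point with coordinates $(J_\epsilon(I),\theta)$ at parameter $\epsilon$. Then $\Phi_\epsilon\circ\Xi_\epsilon=\Xi_\epsilon\circ\varphi^{2\epsilon}$. Pushing forward the Poisson pencil of (1) and its Hamiltonians by $\Xi_\epsilon$ gives the last assertion. ∎
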